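# On flat connections over the three-torus for disconnected structure groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the connected components of the space of flat connections on a principal bundle over the three-torus, for an arbitrary compact structure group. They are separated by Chern–Simons invariants. When the Lie algebra is simple, we prove Witten's sum rule and his clockwise symmetry, which Borel, Friedman and Morgan established for connected groups. The same results hold over the product of a circle and a closed oriented surface of positive genus.

## Introduction

Let $G$ be a compact, simple, simply connected Lie group with dual Coxeter number $h^\vee$, and let $P$ be a principal $\mathrm{Aut}(G)$-bundle over the three-torus. Any bundle whose structure group is compact with the same Lie algebra as $G$ induces such a $P$, with the same connections. Let $M(P)$ be the space of flat connections modulo sections of the associated bundle of groups $G$. A component of $M(P)$ has a rank $r$, the rank of the centralizer of the holonomy. It also has a Chern–Simons invariant in $\mathbb R/\mathbb Z$, defined up to a common constant. Witten's study of the vacua of supersymmetric Yang–Mills theory ([Wi1], [Wi2]) leads to two predictions:

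- the *sum rule*: the sum of the integers $r+1$ over all components is $h^\vee$;
- the *clockwise symmetry*: the Chern–Simons invariants of the components are distinct, and two consecutive ones, of ranks $r$ and $r'$, bound an arc of length $(r+r'+2)/2h^\vee$.

For the trivial bundle, the sum rule was verified in [Wi1], [Ke] and [KS]. Borel, Friedman and Morgan proved both statements whenever the structure group of $P$ reduces to the connected group $G_{ad}$; see [BFM], Theorems 1.5.1, 1.8.1 and 1.8.2. Their proof goes through the classification of the almost commuting triples of rank zero.

Witten also allows disconnected gauge groups in [Wi2], and the physical argument makes the same predictions when the holonomies involve outer automorphisms. We know of no earlier proof for arbitrary bundles of this kind. We give one here. It does not use the results of [BFM], and it applies to $Y=S^1\times S$ for every closed connected oriented surface $S$ of genus at least $1$. In genus at least $2$, the rank of a component means the largest rank of its points.

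Let us describe the result. The restriction of $P$ to the circle determines a pinned automorphism $\theta$ of $G$. The conjugacy classes in $G\theta$ form a simplex, whose facets are indexed by the nodes $i\in I$ of an affine Dynkin diagram, twisted if $\theta\neq1$. These nodes carry positive integers $m_i$ with sum $h^\vee$. The group $\pi_1(S)$ acts on $I$. Let $J$ be the set of orbits, and put $n_j=\sum_{i\in j}m_i$ for $j\in J$. We attach to each $j\in J$ a coset $L_j$ of $\frac1{n_j}\mathbb Z$ in $\mathbb R$. Regarding the Chern–Simons functional as a real-valued function, we prove:

- its values on flat connections form the set $L=\bigcup_j L_j$;
- for $c\in L$, the flat connections with value $c$ form a connected set;
- the rank $r(c)$ of this set is given by $r(c)+1=\#\{j\in J;\ c\in L_j\}$.

This is the theorem of Section 8, and the sum rule follows at once. The same section treats arbitrary compact groups. The clockwise symmetry is the theorem of Section 9. It comes from the opposition involution of a centralizer. In Section 10 we describe each component when $Y$ is the three-torus. Section 11 lists the ranks and invariants in the cases not covered by [BFM].

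Placing one holonomy in an alcove is a classical method for this problem; see [KS], [BFM] and [Wi2], Section 5. For twisted classes we rely on the descriptions of Meinrenken [M] and Waldspurger [Wa]. The main step here is to compute the Chern–Simons functional on certain connections which are not flat. On these it is an affine function of the point of the alcove.

## 1. Notation

Throughout, $G$ is compact, simple and simply connected, with Lie algebra $\mathfrak g$, centre $Z(G)$ and adjoint group $G_{ad}$. We fix a pinning and let $\Theta$ be the group of automorphisms preserving it, so that $\mathrm{Aut}(G)=G_{ad}\rtimes\Theta$. The cocharacter lattice of a torus is identified with the kernel of its exponential map. The invariant inner product $\langle\,,\rangle$ on $\mathfrak g$ is normalized so that short coroots have square length $2$. We use it to regard roots and weights as vectors. We put $\mathbf e(y)=\exp(2\pi\sqrt{-1}\,y)$.

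Sections and connections are smooth. A set of sections or of connections is called connected if any two of its points are joined by a piecewise smooth path. We write $F_A$ for the curvature of $A$. Gauge transformations act by $gA=\mathrm{Ad}_gA-dg\,g^{-1}$.

We fix a closed connected oriented surface $S$ of genus at least $1$, with a base point $s_0$. We put $Y=(\mathbb R/\mathbb Z)\times S$, with the product orientation, and call $t$ the first coordinate. Let $P$ be a principal $\mathrm{Aut}(G)$-bundle over $Y$. Let $\mathcal G$ be the associated bundle of groups $G$, and $\mathcal U$ its group of sections. The function $CS$ on the space of connections is defined, up to a constant which we fix, by
$$dCS_A(a)=\int_Y\langle a\wedge F_A\rangle .$$
It is constant along paths of flat connections. We have:

(1) the map $g\mapsto CS(gA)-CS(A)$ is an isomorphism from $\pi_0(\mathcal U)$ onto $\mathbb Z$.

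Indeed, $G$ is $2$-connected and its automorphisms act trivially on $\pi_3(G)=\mathbb Z$. Obstruction theory then gives $\pi_0(\mathcal U)=H^3(Y;\mathbb Z)$. A generator is supported in a ball and takes values in the subgroup $SU(2)$ of a long root. It changes $CS$ by $\pm1$.

## 2. Twisted conjugacy classes

Let $\theta\in\Theta$ and $\tilde G=G\theta$. Let $T$ be the group of fixed points of $\theta$ in the maximal torus of the pinning. It is a torus, with Lie algebra $\mathfrak t$. Its cocharacter lattice $\Lambda$ has as a basis the sums of the $\theta$-orbits of simple coroots. For $x\in\mathfrak t$, let $G_x$ be the centralizer of $\exp(x)\theta$ in $G$. This group is connected ([Bo], Theorem 3.4), and $T$ is a maximal torus of it.

Let $\beta$ be the restriction to $\mathfrak t$ of a root whose $\theta$-orbit has $e_\beta$ elements. Then $\beta$ is a root of $G_x$ if and only if $e_\beta\beta(x)$ lies in $\mathbb Z$ when $\beta$ is indivisible, or in $\frac12+\mathbb Z$ when $\beta$ is divisible; see [Wa], Sections 4, 6 and 10. These conditions define hyperplanes which cut $\mathfrak t$ into alcoves.

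Let $\Delta$ be the closed dominant alcove containing $0$. It is a simplex, and we index its facets by a set $I$. Let $\alpha_i$ be the root of $G_p$, for $p$ interior to the facet $i$, which increases towards the interior of $\Delta$. Let $\alpha_i^\vee\in\Lambda$ be its coroot, and $a_i$ the affine function with gradient $\alpha_i^\vee$ which vanishes on that facet. By the same reference and [M], Section 2.2, we have:

(1) the map $x\mapsto\exp(x)\theta$ identifies $\Delta$ with the set of $G$-conjugacy classes in $\tilde G$, and the resulting map $\mathfrak t\to\Delta$ is an isometry on each alcove;

(2) for $x\in\Delta$, the $\alpha_i$ such that $a_i(x)=0$ form a base of the root system of $G_x$; if $y$ belongs to the smallest closed face containing $x$, then $G_x\subset G_y$.

In particular, the centre of the Lie algebra $\mathfrak g_x$ is the direction of that face. We also need the following normalization:

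(3) there are positive integers $m_i$ such that the $\alpha_i^\vee$ generate $\Lambda$ with the single relation $\sum m_i\alpha_i^\vee=0$, and we have $\sum m_ia_i=1$ and $\sum m_i=h^\vee$.

If $\theta=1$, this is the usual description of the alcove together with the definition of $h^\vee$.

Suppose that $\theta\ne1$ and that $G$ is not of type $A_{2n}$. The hyperplanes are given by $\langle\beta^\vee,x\rangle\in\mathbb Z$, where $\beta^\vee$ runs over the coroots of $G^\theta$. So the $m_i$ are $1$ and the coefficients of the highest coroot, and their sum is the Coxeter number of $G^\theta$. For $G$ of type $A_{2n-1}$, $D_{n+1}$, $E_6$, or $D_4$ with $\theta$ of order $3$, the group $G^\theta$ has type $C_n$, $B_n$, $F_4$, $G_2$. The sum is $2n$, $2n$, $12$, $6$, as required.

In type $A_{2n}$, we have $\Lambda=\mathbb Z^n$ and $\langle x,y\rangle=2\sum x_ky_k$. The functions $a_i$ are $\frac12-2x_1$, the $2(x_k-x_{k+1})$, and $4x_n$. The $m_i$ are $2,\dots,2,1$. This proves (3). No other step in the proofs of Theorems 8 and 9 for the three-torus refers to the type of $G$.

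An automorphism of $(G,\tilde G)$ is an automorphism $\sigma$ of $G$ together with a bijection $\sigma$ of $\tilde G$ such that $\sigma(g\gamma g')=\sigma(g)\sigma(\gamma)\sigma(g')$. By (1), it acts on $\Delta$. We have:

(4) $\sigma$ acts on $\Delta$ by an isometry which permutes the $a_i$ and preserves the $m_i$. After composition with a conjugation by an element of $G$, it preserves $T$, acts on $\mathfrak t$ by the linear part of this isometry, and sends $\exp(x)\theta$ to $\exp(\sigma x)\theta$ for all $x\in\Delta$.

To see this, take $x_0$ interior to $\Delta$, and arrange that $\sigma(\exp(x_0)\theta)=\exp(x_1)\theta$ with $x_1\in\Delta$. Then $G_{x_1}$ is a torus, so $x_1$ is interior and $\sigma(T)=T$. The isometry $x\mapsto x_1+\sigma(x-x_0)$ describes the action of $\sigma$ on $T\theta$. It therefore preserves the hyperplanes with their coroots, and it preserves $\Delta$.

## 3. Reduction to simple groups

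Let $K$ be any compact Lie group and $Q$ a principal $K$-bundle over a connected manifold $X$. The centres of the fibres of $\mathrm{ad}\,Q$ form a flat vector bundle $\mathfrak z_Q$. The simple factors of these fibres form a finite covering of $X$. Each component $X_k$ of this covering carries a bundle of simple Lie algebras, that is, a principal $\mathrm{Aut}(G_k)$-bundle $P_k$.

A connection $A$ on $Q$ induces connections $A_k$ on the $P_k$, and a connection $\bar A$ on $Q/[K^0,K^0]$. The map $A\mapsto(\bar A,(A_k))$ is an affine bijection, since its linear part is bijective. The connection $A$ is flat if and only if $\bar A$ and all the $A_k$ are flat. Since $F_{\bar A+a}=F_{\bar A}+da$, we have:

(1) flat connections $\bar A$ exist if and only if the central component of $F_A$ has trivial class in $H^2(X;\mathfrak z_Q)$, and they then form an affine space.

## 4. Flat connections on a surface

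**Lemma.** *Let $Q$ be a principal bundle over $S$ with compact structure group, let $B$ be a connection on $Q$, and fix an invariant inner product on the Lie algebra. Then $Q$ has a flat connection if and only if $\int_S\langle\xi,F_B\rangle=0$ for every parallel section $\xi$ of $\mathfrak z_Q$. In that case the set of flat connections is connected.*

Proof. By Section 3 and Poincaré duality, it suffices to show that the set of flat connections is nonempty and connected when the structure group is $\mathrm{Aut}(G)$. Such a bundle determines a homomorphism $\varphi:\pi_1(S)\to\Theta$. It is obtained from the flat bundle defined by $\varphi$ by regluing a disc along a loop in $G_{ad}$. Only the class of this loop in the coinvariants of $\pi_1(G_{ad})=Z(G)$ matters.

Let $\varphi_k,\varphi_k'$ be the images of standard generators of $\pi_1(S)$. For a suitable $z\in Z(G)$, holonomy identifies the flat connections, modulo based sections of the bundle of groups $G$, with
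$$R=\Big\{(g_k,g_k')\in\prod_k G\varphi_k\times G\varphi_k';\ \prod_k[g_k,g_k']=z\Big\}.$$
The group of based sections is connected, because $G$ is $2$-connected. Paths in $R$ lift to paths of flat connections. As $R$ is a compact real algebraic set, it remains to prove that it is nonempty and topologically connected.

Suppose the genus is $1$. Put $\sigma(\gamma)=z\varphi_1'\gamma\varphi_1'^{-1}$. This defines an automorphism of $(G,G\varphi_1)$. Writing $g_1'=g\varphi_1'$, the equation becomes $g_1=g\sigma(g_1)g^{-1}$. So the class of $g_1$ defines a map from $R$ onto the fixed set of $\sigma$ in the alcove. This set is nonempty and convex by 2(4). The fibres are connected, because conjugacy classes and centralizers are connected. Hence $R$ is nonempty and connected.

Suppose the genus is at least $2$. The product of commutators is the moment map of a compact connected quasi-Hamiltonian $G$-space ([M], Section 3.2). For $G$ simply connected, the fibres of such a map are connected ([M], Theorem 1.2). It remains to find a point of $R$. If the image of $\varphi$ is abelian, take $g_k=\varphi_k$ and $g_k'=\varphi_k'$ for $k\geq2$, and use the case of genus $1$. Otherwise $G$ has type $D_4$ and $\varphi$ is surjective. The coinvariants of $Z(G)$ are then trivial, so we may take $z=1$, and $\varphi$ itself is a point of $R$. $\square$

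## 5. Stationary connections

We return to the bundle $P$ over $Y$. Let $P_S$ and $\mathcal G_S$ be the restrictions of $P$ and $\mathcal G$ to $\{0\}\times S$. The group $\mathcal U_S$ of sections of $\mathcal G_S$ is connected. Write $P$ as the mapping torus of an automorphism $u$ of $P_S$. A connection on $P$ is then an expression $A=B_t+\xi_t\,dt$ with $(B_{t+1},\xi_{t+1})=u(B_t,\xi_t)$. An element of $\mathcal U$ is a family $g_t\in\mathcal U_S$ with $g_{t+1}=u(g_t)$.

Form the bundle of formal cosets $\tilde{\mathcal G}=\mathcal G_Su$, with the rule $ug=u(g)u$. The pair $(\mathcal G_S,\tilde{\mathcal G})$ is locally isomorphic to $(G,G\theta)$ for some $\theta\in\Theta$. We fix such an isomorphism at $s_0$. Sections of $\tilde{\mathcal G}$ act on $P_S$.

Call $A$ *stationary* if $F_A$ has no $dt$-component. Call $(\gamma,B)$ a *pair* if $\gamma$ is a section of $\tilde{\mathcal G}$ and $B$ is a connection on $P_S$ with $\gamma B=B$.

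Let $A$ be stationary. Define $w_t\in\mathcal U_S$ by $w_0=1$ and $\dot w_t=w_t\xi_t$. Then $wA$ has no $dt$-component, and it equals $B_0$ for all $t$. So $(\gamma,B)=(w_1u,B_0)$ is a pair, and $w_{t+1}=\gamma w_tu^{-1}$.

Conversely, let $(\gamma,B)$ be a pair. Since $\mathcal U_S$ is connected, there is a smooth family $w_t$ with $w_0=1$ and $w_{t+1}=\gamma w_tu^{-1}$. Then $w^{-1}B$ is a stationary connection. Two choices of $w$ differ by an element of $\mathcal U$, and $w$ can be chosen to vary along any path of pairs. Thus:

(1) stationary connections modulo $\mathcal U$ correspond bijectively to pairs modulo $\mathcal U_S$. Paths of pairs lift to paths of stationary connections. The connection $A$ is flat if and only if $B$ is flat.

By 1(1), a pair has an invariant $CS(A)\in\mathbb R/\mathbb Z$. If $B$ varies while $\gamma$ and $w$ stay fixed, neither $F_A$ nor the variation of $A$ involves $dt$, so $CS(A)$ does not change. We therefore write this invariant $cs(\gamma)$.

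Let $\xi$ be a section of $\mathrm{ad}\,P_S$ which is $B$-parallel and fixed by $\gamma$. The connections $w^{-1}(B+s\xi\,dt)$ are stationary, with pairs $(\exp(s\xi)\gamma,B)$. Integrating over $0\le s\le1$, we get
$$cs(\exp(\xi)\gamma)=cs(\gamma)+\int_S\langle\xi,F_B\rangle.\tag{2}$$

By 2(4), the conjugacy classes in the fibres of $\tilde{\mathcal G}$ form a local system of simplices over $S$. Let $\Gamma$ be its monodromy group, acting on $\Delta$, $I$ and $\mathfrak t$. Put
$$D=\Delta^\Gamma,\qquad J=I/\Gamma,\qquad n_j=\sum_{i\in j}m_i,\qquad \tau_j=\sum_{i\in j}m_ia_i .$$
Then $D$ is a simplex with direction $\mathfrak t^\Gamma$ and barycentric coordinates $\tau_j$. Let $v_j$ be the vertex where $\tau_j=1$. On $D$ we have $a_i=\tau_j/n_j$ for $i\in j$. For $x\in D$, let $J(x)$ be the set of $j$ with $\tau_j(x)>0$, and let $D(x)$ be the face spanned by the corresponding vertices.

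A point $x\in D$ defines a subbundle of $\tilde{\mathcal G}$ with fibre $G/G_x$. Its sections are called *sections over $x$*. In a pair $(\gamma,B)$ the section $\gamma$ is parallel, so it lies over some $x\in D$.

Conversely, let $\gamma$ be a section over $x$. There are local trivializations in which $\gamma$ is the constant $\exp(x)\theta$. They define a reduction $Q_\gamma$ of $P_S$ to a compact group with Lie algebra $\mathfrak g_x$. The connections $B$ with $\gamma B=B$ are exactly the connections on $Q_\gamma$.

By 2(2) and 2(4), the parallel sections of $\mathfrak z_{Q_\gamma}$ are the vectors in the direction of $D(x)$, read in these trivializations. So for $y\in D(x)$ we obtain a section $\gamma_y=\exp(y-x)\gamma$ over $y$, and $(\gamma_y,B)$ is a pair whenever $(\gamma,B)$ is one. Formula (2) gives:

(3) the function $y\mapsto cs(\gamma_y)$ on $D(x)$ is the reduction modulo $\mathbb Z$ of an affine function $f_\gamma$, whose linear part is $df_\gamma(\xi)=\int_S\langle\xi,F_B\rangle$.

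The function $f_\gamma$ is defined up to an integer. From Lemma 4 we deduce:

(4) there is a flat connection $B$ with $\gamma B=B$ if and only if $f_\gamma$ is constant on $D(x)$, and the set of these $B$ is then connected.

## 6. A local computation

Let $x_0\in D$ be the barycentre of $\Delta$, so that $G_{x_0}=T$ and $D(x_0)=D$. We identify $\pi_2(G/T)$ with $\Lambda$ by integrating the curvature of the $T$-bundle $G\to G/T$.

Let $\gamma$ be a section over $x_0$. Trivialize over a small disc $U$ around $s_0$ so that $\gamma=\exp(x_0)\theta$. Let $k:U\to G/T$ be a map which is equal to the base point near $\partial U$ and has class $\lambda\in\Lambda$. Replacing $\gamma$ by $k\gamma k^{-1}$ on $U$ gives a new section over $x_0$. We call it a *modification of $\gamma$ by $\lambda$*.

**Lemma.** *For every $i\in I$, there is a modification $\gamma'$ of $\gamma$ by $\alpha_i^\vee$ such that $cs(\gamma'_x)=cs(\gamma_x)+a_i(x)$ for all $x\in D$.*

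Proof. Let $p$ be an interior point of the facet $i$ of $\Delta$. It need not lie in $D$. The space $G_p/T$ is a sphere, and $\pi_2(G_p/T)=\mathbb Z\alpha_i^\vee$. So we may take $k$ with values in $G_p/T$.

Fix $x\in D$, and put $\eta=x-p$ and $\eta'=\mathrm{Ad}_k\eta$. On $U$ we have
$$\gamma_x=\exp(\eta)\exp(p)\theta,\qquad \gamma_x'=\exp(\eta')\exp(p)\theta .$$
Choose a connection $B$ on $Q_\gamma$ which is trivial on $U$. Let $A=w^{-1}B$ be a stationary connection with pair $(\gamma_x,B)$. Over $\mathbb R\times U$, change the trivialization by $\exp(-t\eta)w_t$. The gluing automorphism $u$ becomes $\exp(p)\theta$, and $A$ becomes $\eta\,dt$.

The map $k$ reduces the trivial $G_p$-bundle over $U$ to $T$. Let $B'$ be a connection on this reduction which is trivial near $\partial U$. We view it as a $\mathfrak g_p$-valued form. The section $\eta'$ is $B'$-parallel. The form $B'+\eta'dt$ is fixed by $\exp(p)\theta$ and agrees with $A$ near $\partial U$. Extending it by $A$, we get a stationary connection $A'$ on $P$ whose section is $\gamma_x'$.

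Join $A$ to $A'$ by the segment from $\eta\,dt$ to $\eta'dt$, followed by the segment $sB'+\eta'dt$. On the first segment, both the variation and the curvature are multiples of $dt$, so $CS$ is constant. Using the second segment and Stokes' formula, we get
$$CS(A')-CS(A)=\int_0^1\!\!\int_U\big\langle B'\wedge(d\eta'+s[B',\eta'])\big\rangle\,ds=\int_U\langle\eta',F_{B'}\rangle .$$
By our identification of $\pi_2(G/T)$, the last integral is $\langle\eta,\alpha_i^\vee\rangle=a_i(x)-a_i(p)=a_i(x)$. $\square$

## 7. The sets $L_j$

For $x\in D$, let $\mathcal S_x$ be the set of homotopy classes of sections over $x$. By the homotopy lifting property, and because $\mathcal U_S$ is connected, two such sections are homotopic if and only if they are conjugate under $\mathcal U_S$. In particular, $f_\gamma$ depends only on the class of $\gamma$.

**Proposition.** *There are cosets $L_j$ of $\frac1{n_j}\mathbb Z$ in $\mathbb R$, for $j\in J$, such that for every $x\in D$ the map $\gamma\mapsto(f_\gamma(v_j))_{j\in J(x)}$ is a bijection*
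$$\mathcal S_x\longrightarrow\Big(\prod_{j\in J(x)}L_j\Big)\Big/\,\mathbb Z(1,\dots,1).$$

Proof. The group $G_x$ is connected, so $G/G_x$ is simply connected. By obstruction theory, $\mathcal S_x$ is nonempty and is a torsor under $H^2(S;\pi_2(G/G_x))$, with local coefficients. This group consists of the coinvariants $\pi_2(G/G_x)_\Gamma$, and it acts by modifications in a disc.

By 2(2), the group $\pi_2(G/G_x)\simeq\pi_1(G_x)$ is the quotient of $\Lambda$ by the $\alpha_i^\vee$ with $a_i(x)=0$. By 2(3), it follows that
$$\pi_2(G/G_x)_\Gamma=\mathbb Z^{J(x)}\big/\,\mathbb Z\,(n_j)_{j\in J(x)},\tag{1}$$
where the $j$-th basis vector is the image of $\alpha_i^\vee$ for any $i\in j$. The map $\gamma\mapsto\gamma_x$ from $\mathcal S_{x_0}$ to $\mathcal S_x$ is equivariant under $\Lambda$, hence surjective.

Choose a section $\gamma$ over $x_0$, and put $L_j=f_\gamma(v_j)+\frac1{n_j}\mathbb Z$. By Lemma 6, the $j$-th basis vector of (1) adds $\tau_j/n_j$ to the affine function of any element of $\mathcal S_x$. That is, it adds $1/n_j$ to the value at $v_j$ and leaves the values at the other vertices unchanged.

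Division of the $j$-th coordinate by $n_j$ identifies the group (1) with $\big(\prod_{j\in J(x)}\frac1{n_j}\mathbb Z\big)/\mathbb Z(1,\dots,1)$. So the map of the statement is an equivariant map between two torsors under this group. $\square$

## 8. The classification of the components

Put $L=\bigcup_{j\in J}L_j$. For $c\in L$, let $D_c$ be the face of $D$ spanned by the vertices $v_j$ such that $c\in L_j$. The *rank* of a flat connection is the rank of the Lie algebra of parallel sections of $\mathrm{ad}\,P$.

**Theorem.** *(i) The set of values of $CS$ on flat connections is $L$.*

*(ii) For $c\in L$, the set of flat connections $A$ with $CS(A)=c$ is connected. Hence $CS$ induces a bijection from $\pi_0(M(P))$ onto $L/\mathbb Z$.*

*(iii) The largest rank $r(c)$ of these connections satisfies $r(c)+1=\#\{j\in J;\ c\in L_j\}$.*

*(iv) We have $\sum_{c\in L/\mathbb Z}(r(c)+1)=h^\vee$.*

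Proof. Let $x\in D$ and $c\in\mathbb R$. We first show:

(1) flat pairs over $x$ with invariant $c$ modulo $\mathbb Z$ exist if and only if $c\in L$ and $x\in D_c$, and they then form a connected set.

By 5(4), a section over $x$ occurs in such a pair if and only if its image under the bijection of Proposition 7 is $(c,\dots,c)$. This is possible exactly when $c\in L_j$ for all $j\in J(x)$. The section is then unique up to conjugation by the connected group $\mathcal U_S$. For a given section, the set of flat $B$ is connected by 5(4). This proves (1). Together with 1(1), it gives (i).

Let $c\in L$, and choose a flat pair $(\gamma,B)$ with invariant $c$ over a point of the relative interior of $D_c$. The pairs $(\gamma_y,B)$, for $y\in D_c$, are flat and have invariant $c$. This family meets each of the connected sets in (1). So the set of all flat pairs with invariant $c$ is connected.

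Now let $A$ and $A'$ be flat with $CS(A)=CS(A')=c$. By 5(1), a path of flat connections joins $A$ to $gA'$ for some $g\in\mathcal U$. Then $CS(gA')=CS(A')$, so $g$ lies in the identity component of $\mathcal U$ by 1(1). This proves (ii).

For a flat pair $(\gamma,B)$, the parallel sections of $\mathrm{ad}\,P$ correspond to the $B$-parallel sections of $\mathrm{ad}\,P_S$ fixed by $\gamma$. For the pair chosen above, these contain the direction of $D_c$ as an abelian subalgebra. Hence $r(c)\ge\dim D_c$.

Conversely, take any flat pair $(\gamma,B)$ with invariant $c$, lying over $x$, and an abelian algebra $V$ of such sections. Evaluating at $s_0$ and conjugating, we may suppose that $\gamma(s_0)=\exp(x)\theta$ and $V\subset\mathfrak t$. For $\xi\in V$, the pair $(\exp(\xi)\gamma,B)$ is flat, and it has invariant $c$ by 5(2). By (1), the map $\mathfrak t\to\Delta$ sends $x+V$ into $D_c$. This map is an isometry on each alcove, so $\dim V\le\dim D_c$. This proves (iii).

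Finally, $L_j/\mathbb Z$ has $n_j$ elements. By (iii), the sum in (iv) is $\sum_jn_j=\sum_im_i=h^\vee$. $\square$

Now let $Q$ be a principal bundle over $Y$ with an arbitrary compact structure group. A symmetric bilinear form $q$ on $\mathrm{ad}\,Q$ which is parallel for all connections defines a function $CS_q$, by the formula of Section 1.

**Corollary.** *Two flat connections $A$ and $A'$ on $Q$ are joined by a path of flat connections if and only if $CS_q(A)=CS_q(A')$ for all such $q$.*

Proof. The condition is clearly necessary. For the converse we use Section 3. A connected finite covering of $Y$ is an oriented circle bundle with Euler number $0$ over a surface of positive genus, so it is again a product. The function $A\mapsto CS(A_k)$ is one of the $CS_q$. It remains to apply 3(1) and part (ii) of the theorem. $\square$

## 9. The clockwise symmetry

**Theorem.** *Let $c<c'$ be two consecutive elements of $L$. Then*
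$$c'-c=\frac{r(c)+r(c')+2}{2h^\vee}.$$
*Equivalently, the numbers $c+\frac{2k-r(c)}{2h^\vee}$, for $c\in L$ and $0\le k\le r(c)$, taken in this order, are the successive elements of a coset of $\frac1{h^\vee}\mathbb Z$.*

Proof. Fix $c\in L$ and $j_0\in J$ with $c\in L_{j_0}$. By Proposition 7, there is a section $\gamma$ over $x_0$ with $f_\gamma(v_{j_0})=c$. Put $c_j=f_\gamma(v_j)$ and $b_j=n_j(c_j-c)$. Thus $b_{j_0}=0$.

Let $H=G_{v_{j_0}}$. Its simple roots are the $\alpha_i$ for $i\notin j_0$. Let $\varpi_i$ be the corresponding fundamental weights, taken in the span of these roots. For $j\ne j_0$, put
$$\alpha_j=\sum_{i\in j}\alpha_i,\qquad \varpi_j=\sum_{i\in j}\varpi_i .$$
These vectors lie in $\mathfrak t^\Gamma$. We have $f_\gamma=c+\sum_j b_j\tau_j/n_j$. On $\mathfrak t^\Gamma$, the linear part of $\tau_j/n_j$ is $\langle\alpha_i^\vee,\cdot\rangle$ for any $i\in j$. Hence
$$df_\gamma(\varpi_j)=b_j.\tag{1}$$

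Let us show:

(2) $df_\gamma(\alpha_j)\in\mathbb Z$ for all $j\neq j_0$.

Let $B$ be a connection on $Q_\gamma$. In the local trivializations where $\gamma=\exp(x_0)\theta$, consider the sum of the root spaces of the $\alpha_i$, for $i\in j$, in the complexified Lie algebra of $H$. By 2(4), these sums form a $B$-parallel complex vector bundle over $S$. The trace of its curvature is $2\pi\sqrt{-1}\,\langle\alpha_j,F_B\rangle$. By 5(3), its degree is $-df_\gamma(\alpha_j)$. This proves (2).

Let $w_0$ be the longest element of the Weyl group of $H$. The involution $-w_0$ permutes the fundamental weights and commutes with $\Gamma$. So it induces an involution $\iota$ of $J-\{j_0\}$. The vector
$$\varpi_j+\varpi_{\iota j}=\sum_{i\in j}(\varpi_i-w_0\varpi_i)$$
belongs to the root lattice of $H$ and is fixed by $\Gamma$. It is therefore an integral combination of the $\alpha_k$, for $k\in J-\{j_0\}$. By (1) and (2), we obtain
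$$b_j+b_{\iota j}\in\mathbb Z.\tag{3}$$

Put $\psi(y)=y-\lfloor y\rfloor-\frac12$ for $y\notin\mathbb Z$, and $\psi(y)=0$ for $y\in\mathbb Z$. This function is odd and has period $1$. The function
$$\Psi(y)=\sum_{j\in J}\psi\big(n_j(y-c_j)\big)$$
depends only on the cosets $L_j$. Relation (3) gives $\Psi(c)=0$. Since $c$ was arbitrary, $\Psi$ vanishes on $L$.

Between two consecutive elements $c<c'$ of $L$, the function $\Psi$ is affine with slope $\sum n_j=h^\vee$. At an integer, the right limit of $\psi$ is $-\frac12$ and its left limit is $\frac12$. By Theorem 8(iii), the right limit of $\Psi$ at $c$ is therefore $-\frac12(r(c)+1)$, and its left limit at $c'$ is $\frac12(r(c')+1)$. Hence
$$h^\vee(c'-c)=\tfrac12\big(r(c)+r(c')+2\big).\qquad\square$$

## 10. The case of the three-torus

In this section $S$ has genus $1$. Fix $c\in L$, put $r=r(c)$, and let $M_c$ be the corresponding component of $M(P)$. Let $V$ be the direction of $D_c$. Let $W_c\subset GL(V)$ be the group generated by the orthogonal reflections parallel to the facets of $D_c$. It is trivial if $r=0$.

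**Proposition.** *All the flat connections in $M_c$ have rank $r$. The space $M_c$ is the quotient of a torus with Lie algebra $V^3$ by a finite group of affine transformations. Their linear parts form the group $W_c$, acting diagonally.*

Proof. Choose a flat connection in $M_c$ whose pair lies over a point $x$ of the relative interior of $D_c$. Its holonomy makes $\mathbb Z^3$ act on $G$. Since $G$ is $2$-connected, every $\mathcal G$-torsor over $Y$ is topologically trivial. So $M(P)$ is the space of $G$-conjugacy classes of commuting triples $\rho=(\rho_1,\rho_2,\rho_3)$ in $G\rtimes\mathbb Z^3$ which lift a fixed basis. We take the first basis vector along the circle. Then $G\rho_1$ is identified with $\tilde G$, and the class of $\rho_1$ is the point over which the pair lies. Let us show:

(1) if $Z$ is a maximal torus of the centralizer of $\rho$ in $G$, then every triple $\rho'$ close to $\rho$ is conjugate to an element of $Z^3\rho$ close to $\rho$, and has the same rank as $\rho$.

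We use the slice theorem in a compact group $K$. An element close to $y\in K$ is conjugate, by an element close to $1$, to $\exp(\xi)y$, with $\xi$ small and fixed by $y$. The centralizer of $\exp(\xi)y$ is then the common centralizer of $y$ and $\xi$.

Apply this to the image of $\rho_1'$ in $\mathrm{Aut}(G)$, then to that of $\rho_2'$ in the centralizer of $\rho_1$, then to that of $\rho_3'$ in the centralizer of $\rho_1$ and $\rho_2$. After conjugation we have $\rho_k'=\exp(\xi_k)\rho_k$, where the $\xi_k$ are small, commute with each other and are fixed by $\rho$. Moreover, the Lie algebra of the centralizer of $\rho'$ is contained in that of $\rho$. A further conjugation puts the $\xi_k$ in the Lie algebra of $Z$. This proves (1).

Thus the rank is constant on $M_c$. Take for $\rho$ the chosen connection, with $\rho_1=\exp(x)\theta$. By the proof of Theorem 8(iii), we may take $Z=\exp(V)$. The image of $Z^3\rho$ in $M(P)$ is compact, connected, and open by (1). So it is $M_c$.

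Let $N$ be the group of elements of $G$ which normalize $Z$ and preserve $Z^3\rho$. By the conjugacy of maximal tori, two elements of $Z^3\rho$ which are conjugate under $G$ are conjugate under $N$. If $\eta$ is in the Lie algebra of $N$, then $(1-\rho_k)\eta$ lies in $V\subset\ker(1-\rho_k)$, and hence vanishes. So $N$ acts on $Z^3\rho$ through a finite group.

It remains to find the image of $N$ in $GL(V)$. Let $\tilde W$ be the discrete group of isometries of $x+V$ which lift the action of $N$ on $Z\rho_1$. The map $\pi:x+V\to D_c$ given by 2(1) is $\tilde W$-invariant, and it is the identity on $D_c$.

Let $y$ be in the relative interior of $D_c$. The part of $M_c$ lying over $y$ is connected by 8(1). The image of $\{\exp(y)\theta\}\times Z\rho_2\times Z\rho_3$ is closed in it, and open by (1), so it is the whole of it. Hence $\pi^{-1}(y)$ is a single $\tilde W$-orbit. The union of these fibres is dense in $x+V$, so the translates of $D_c$ cover $x+V$.

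Thus each orbit of $\tilde W$ meets $D_c$ exactly once. An element which carries $D_c$ to a neighbouring translate across a facet must then fix an open part of that facet pointwise. So it is the reflection in that facet. These elements generate $\tilde W$, and the proposition follows. $\square$

**Remark.** Since $D_c$ is a simplex, the reflection group $W_c$ is irreducible when $r>0$. The representations $\bigwedge^kV$, for $0\le k\le r$, are then absolutely irreducible and pairwise non-isomorphic ([Bou], Chapter V, §2, Exercise 3). So the space of $W_c$-invariants in $\bigwedge(V\oplus V)$ has dimension exactly $r+1$. This is the number of states attached to a component in Witten's computation.

## 11. Examples

Suppose $\theta\ne1$. On the three-torus, after permuting the coordinates, this covers every bundle which does not reduce to $G_{ad}$. The invariants and ranks are recorded by the polynomial
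$$R(X)=\prod_{c\in L/\mathbb Z}(X-\mathbf e(c))^{r(c)+1}.$$

In Section 9, take for $j_0$ the orbit of the facet of $\Delta$ opposite to $0$, and normalize $CS$ so that $0\in L_{j_0}$. The simple roots of $H$ are then among those of $G^\theta$. By 9(2), there is a coweight $\nu$ of $H$ with $df_\gamma(\alpha_j)=\langle\alpha_j,\nu\rangle$ for all $j\ne j_0$. Theorem 8 and 9(1) give
$$R(X)=(X^{n_{j_0}}-1)\prod_{j\ne j_0}\big(X^{n_j}-\mathbf e(\langle\varpi_j,\nu\rangle)\big).$$

The group $\Gamma$ acts faithfully on a twisted affine diagram, so its order is $1$ or $2$. Running through the coweights $\nu$, we find that $R$ is one of the following polynomials, up to a rotation of its roots.

| $G$ | order of $\Gamma$ | $R(X)$ |
|---|---|---|
| $SU(2n+1)$ | 1 | $(X-1)(X^2-1)^n$ |
| $SU(2n)$ | 1 | $(X-1)^2(X^2-1)^{n-1}$ or $(X^2-1)^{\lfloor n/2\rfloor+1}(X^2+1)^{\lfloor (n-1)/2\rfloor}$ |
| $SU(2n)$ | 2 | $(X^2-1)^n$ or $(X^2-1)^{\lceil n/2\rceil}(X^2+1)^{\lfloor n/2\rfloor}$ |
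| $Spin(2n+2)$, $\theta^2=1$ | 1 | $(X-1)^2(X^2-1)^{n-1}$ or $(X^2-1)^n$ |
| $Spin(2n+2)$, $\theta^2=1$, $n$ odd | 2 | $(X^2-1)(X^4-1)^{(n-1)/2}$ |
| $Spin(2n+2)$, $n$ even | 2 | $(X^2-1)^2(X^4-1)^{n/2-1}$ or $(X^4-1)^{n/2}$ |
| $Spin(8)$, $\theta^3=1$ | 1 | $(X-1)(X^2-1)(X^3-1)$ |
| $E_6$ | 1 | $(X-1)(X^2-1)^2(X^3-1)(X^4-1)$ |

**Example 1.** Let $G=Spin(8)$, twisted by triality. There are four components, with invariants $0,\frac13,\frac12,\frac23$ and ranks $2,0,0,0$. The sum rule reads $3+1+1+1=6$. The successive gaps are $\frac4{12},\frac2{12},\frac2{12},\frac4{12}$.

**Example 2.** Let $G$ be of type $E_6$, twisted by its outer automorphism. There are six components, with invariants $0,\frac14,\frac13,\frac12,\frac23,\frac34$ and ranks $4,0,0,2,0,0$. The sum rule reads $5+1+1+3+1+1=12$. The successive gaps are $\frac6{24},\frac2{24},\frac4{24},\frac4{24},\frac2{24},\frac6{24}$.
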